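\documentclass[pra,aps,onecolumn,nofootinbib,11pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{Exact long-time law for phonon scattering in quenched one-dimensional Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the damping of a density modulation in a quenched one-dimensional Bose gas, as described by self-consistent phonon kinetic equations. Simulations and a scaling argument have suggested that the phonon scattering rate $\gamma_{k,t}$ approaches its thermal value $\gamma_k$ as $t^{-2/3}$. For the linearized equations, we prove this law and determine its amplitude at all momenta. The amplitude depends on the quench only through the initial temperature of the softest phonons. The remainder is integrable in time, so that the modulation is asymptotically a constant times $\exp(-\gamma_kt-b_kt^{1/3})$, with a known $b_k$. In the Landau regime we obtain the entire time dependence of the rate. For weak quenches we also construct a global solution of the nonlinear equations, and show that the linearized result is accurate uniformly in time.
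\end{abstract}
\maketitle

\section{Introduction}

In a one-dimensional (1D) Bose gas, phonons moving in the same direction are always in resonance, and their scattering rate has to be found self-consistently. This leads to Andreev's law $\gamma_k\propto k^{3/2}$ at finite temperature \cite{Andreev}, and to $\gamma_k\propto k^2$ at zero temperature \cite{Samokhin,Punk}. The exponent $3/2$ is that of the Kardar--Parisi--Zhang (KPZ) class \cite{Beijeren,Kulkarni}. At equilibrium, a frequency-resolved self-consistent calculation was recently shown to come close to the KPZ line shape \cite{Alilou2026}.

Out of equilibrium, the scattering rates and the phonon populations evolve together. Buchhold and Diehl derived closed kinetic equations for this evolution and found that thermalization ends with an algebraic stage \cite{Buchhold}, a form of the long-time tails that follow a quench \cite{Lux}. Alilou, Duval, Del Pozo and Cherroret \cite{Alilou2025} applied such equations to a density modulation imprinted on the gas. From numerical solutions of the linearized equations they concluded that $\gamma_{k,t}-\gamma_k\sim t^{-2/3}$. They supported the exponent by a qualitative energy balance, first used in two dimensions \cite{Duval}.

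The amplitude of this tail was left undetermined, although it is needed to extract $\gamma_k$ from a measurement. The corrections to the tail matter too: the rate is integrated over time and exponentiated, so a $1/t$ term would multiply the signal by a power of $t$. It is also not obvious that linearization remains valid at late times, because the softest phonons stay at a fixed distance from equilibrium. The analytical results that we know of concern linearized equations with a prescribed collision kernel, and do not answer these questions. They include an exact diagonalization for a strongly interacting 1D liquid \cite{Lin}, and Mellin-transform solutions \cite{EPV} and algebraic upper bounds \cite{ET} for three-dimensional condensates.

Here we settle these three points for the kinetic equations of Ref.~\cite{Alilou2025}. The main tool is to read the linearized equation as a random walk of energy in momentum space, which gets trapped at small $k$.

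Section~\ref{Sec:model} recalls the kinetic equations, and Sec.~\ref{Sec:quench} sets up the post-quench problem. The results are stated in Sec.~\ref{Sec:results} and proved in Sec.~\ref{Sec:proof}. We conclude in Sec.~\ref{Sec:concl}. Two appendices establish the required properties of the equilibrium rate.

\section{Phonon kinetics of 1D Bose gases}
\label{Sec:model}

We consider bosons of mass $m$, density $\rho_0$ and contact coupling $g$, with sound velocity $c=\sqrt{g\rho_0/m}$ and $\hbar=k_B=1$. Let $T_f$ be the final temperature. We measure momenta in units of $k_T=T_f/c$ and rates in units of $(3k_T^2/4m)\sqrt{g/2\pi c}$. For a spatially uniform phonon distribution, the on-shell self-consistent Born equations \cite{Buchhold,Alilou2025} then contain no parameter:
\begin{align}
\gamma_{k,t}&=\int\dd p\,\frac{kpq}{\Omega_t}\,(1+n_{p,t}+n_{q,t}),\label{eq:rate}\\
\partial_tn_{k,t}&=2\int\dd p\,\frac{kpq}{\Omega_t}\,\big[n_{p,t}n_{q,t}-n_{k,t}(1+n_{p,t}+n_{q,t})\big].\label{eq:kin}
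\end{align}
Here $k>0$, $q\equiv k-p$ and $\Omega_t\equiv\gamma_{k,t}+\gamma_{p,t}+\gamma_{q,t}$. Integrals without limits run over the real line, with the conventions $\gamma_{-p}=\gamma_p$ and $n_{-p}=-1-n_p$. The interval $0<p<k$ gives the Beliaev processes, and the two remaining half-lines give the Landau processes. A density modulation of wave number $k$ has the envelope \cite{Alilou2025}
\begin{equation}
\mathcal E_k(t)=\exp\Big(-\int_0^t\dd t'\,\gamma_{k,t'}\Big).\label{eq:env}
\end{equation}
All our results are statements about Eqs.~\eqref{eq:rate}--\eqref{eq:env}.

Let $n_k=1/(e^k-1)$ be the final distribution. We introduce the excess energy per mode $f$, which is even in $k$, and two thermal factors:
\begin{equation}
f_{k,t}\equiv k(n_{k,t}-n_k),\qquad s_k\equiv\frac{k/2}{\sinh(k/2)},\qquad w\equiv kpq(1+n_p+n_q)=\frac{k^2s_ps_q}{s_k}.
\end{equation}
The thermal distribution cancels the bracket in Eq.~\eqref{eq:kin}. Using also $kq(n_q-n_k)=ps_ks_q/s_p$, we obtain without approximation
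\begin{align}
\gamma_{k,t}&=\int\dd p\,\frac{w+2kqf_p}{\Omega_t},\label{eq:ratef}\\
\partial_tf_k&=-2\gamma_{k,t}f_k+\int\frac{\dd p}{\Omega_t}\Big[4kp\,\frac{s_ks_q}{s_p}f_p+2k^2f_pf_q\Big].\label{eq:kinf}
\end{align}
The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ refer to $k>0$. We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of momenta and time, and $a\asymp b$ if $a\lesssim b\lesssim a$.

\section{Post-quench evolution}
\label{Sec:quench}

\subsection{Quench protocol}

We allow any initial state such that
\begin{equation}
\int_0^\infty\dd k\,f_{k,0}=0,\qquad\|f_0\|_1\le C_0,\qquad|f_{k,0}-u|\le C_0k\quad(k\le1).\label{eq:hyp}
\end{equation}
The first condition is the definition of $T_f$. The last one says that the softest phonons start at temperature $(1+u)T_f$. Our error bounds for the linearized problem depend on the initial state only through $C_0$.

For a brief periodic potential of wave number $k_0$, applied to a gas with thermal distribution $n^{(0)}$ at temperature $T_0$, Ref.~\cite{Alilou2025} finds
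\begin{equation}
n_{k,0}=n^{(0)}_k+\frac{\varepsilon^2k}{k_0^2}\sum_\pm|k\pm k_0|\,n^{(0)}_{|k\pm k_0|},\label{eq:quench}
\end{equation}
where $\varepsilon$ measures the strength of the pulse. The second term contributes $O(k^2)$ to $f_{k,0}$, so that
\begin{equation}
u=T_0/T_f-1<0 .
\end{equation}
For $T_f\le2T_0$, energy conservation gives $\varepsilon^2(1+k_0^{-2})\asymp|u|$. Hence $C_0$ and $\|f_0\|_\infty$ are $O(|u|)$, uniformly in $k_0$.

\subsection{Long-time equilibrium}

With $\Omega\equiv\gamma_k+\gamma_p+\gamma_q$, the equilibrium rate obeys
\begin{equation}
\gamma_k=\int\dd p\,\frac{w}{\Omega}.\label{eq:eq}
\end{equation}
We show in Appendix~\ref{App:A} that this equation has exactly one solution with $\gamma_k\asymp k^{3/2}+k^2$, and that
\begin{equation}
0\le k\gamma_k'\le3\gamma_k.\label{eq:mono}
\end{equation}
The solution is locally Lipschitz, and statements involving $\gamma'$ are meant almost everywhere. At small $k$ it approaches the Landau rate
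\begin{equation}
\gamma^L_k=\sqrt I\,k^{3/2},\qquad I\equiv\int\frac{\dd x}{G(x)},\qquad G(x)\equiv1+|x|^{3/2}+|1-x|^{3/2},
\end{equation}
where $I\simeq2.74$ \cite{Alilou2025}. A simple cutoff of the integral at the thermal momentum would suggest a correction of order $k^2$. Appendix~\ref{App:B} shows that self-consistency cancels it: for some $\omega\in(1/2,1)$,
\begin{equation}
\gamma_k=\gamma_k^L\,[1+O(k^\omega)],\qquad k\gamma_k'/\gamma_k=3/2+O(k^\omega).\label{eq:corr}
\end{equation}
This cancellation is what will exclude a $1/t$ term in the nonequilibrium rate.

\subsection{Near-equilibrium relaxation}

For $k,p>0$, let $\Omega_\pm\equiv\gamma_k+\gamma_p+\gamma_{k\pm p}$. To first order in $f$, Eq.~\eqref{eq:kinf} reads
\begin{equation}
\partial_tf_k=\mathcal Lf_k\equiv-2\gamma_kf_k+\int_0^\infty\dd p\,j(p,k)f_p,\qquad
j(k,p)\equiv4kp\,\frac{s_p}{s_k}\Big[\frac{s_{k-p}}{\Omega_-}-\frac{s_{k+p}}{\Omega_+}\Big].\label{eq:lin}
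\end{equation}
By Eq.~\eqref{eq:ratef}, the first-order deviation $\delta\gamma_{k,t}$ of the rate solves
\begin{equation}
\mathcal D\,\delta\gamma_k=Kf_k\equiv\int_0^\infty\dd p\,K(k,p)f_p,\qquad K(k,p)\equiv2k\Big[\frac{k-p}{\Omega_-}+\frac{k+p}{\Omega_+}\Big],\label{eq:linrate}
\end{equation}
where, for an even function $d$,
\begin{equation}
\mathcal Dd_k\equiv d_k+\int\dd p\,\frac{w}{\Omega^2}\,(d_k+d_p+d_q).
\end{equation}
Equations~\eqref{eq:lin} and \eqref{eq:linrate} are the ones solved numerically in Ref.~\cite{Alilou2025}. We will see that $\mathcal D^{-1}$ is given by a geometrically convergent series.

\section{Results}
\label{Sec:results}

\subsection{Phonon distribution}

With $G_\pm(x)\equiv G(\mp x)$, we define for $x>0$
\begin{equation}
P(x)\equiv\frac{2x}{I}\Big[\frac1{G_-(x)}-\frac1{G_+(x)}\Big],\qquad\Phi(z)\equiv1-\int_0^\infty\dd x\,P(x)\,x^{-3z/2}.
\end{equation}
The function $P$ is a probability density. It is the law of the factor by which a collision multiplies the momentum carrying a soft excess of energy. We further define $\mathcal M(z)$ and a scaling function $F(\tau)$ by
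\begin{equation}
\frac{\mathcal M'(z)}{\mathcal M(z)}=-\frac\pi2\int\dd y\,\frac{\ln\Phi(z+\frac12+iy)}{\cosh^2\pi y},\quad\mathcal M(0)=1,\qquad
\int_0^\infty\dd\tau\,\tau^{z-1}F(\tau)=\Gamma(z)\mathcal M(z).\label{eq:M}
\end{equation}
The function $F$ decreases from $1$ to $0$.

Our first result is that, for some $\eta>0$, every solution of Eq.~\eqref{eq:lin} with initial state \eqref{eq:hyp} satisfies, for $t\ge1$,
\begin{equation}
\int_0^\infty\dd k\,\Big|f_{k,t}-uF(2\gamma_k^Lt)+\frac{3u\kappa}{\pi^2}\,\frac{s_k^2}{t^{2/3}}\Big|\lesssim t^{-1-\eta}.\label{eq:R1}
\end{equation}
The constant is
\begin{equation}
\kappa=\frac{\Gamma(5/3)\,\mathcal C}{(4I)^{1/3}},\qquad
\mathcal C\equiv\mathcal M(2/3)=\exp\Big[-\int\dd y\,\frac{\sqrt3\,\ln\Phi(\frac56+iy)}{2\cosh2\pi y-1}\Big].\label{eq:kappa}
\end{equation}
The late-time state thus has two parts. Phonons with $k\lesssim t^{-2/3}$ still hold an excess energy $u\kappa t^{-2/3}$. The others are thermal, with a relative temperature shift $-3u\kappa t^{-2/3}/\pi^2$ that compensates for it.

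Keeping only the loss term for the soft phonons, as in the argument of Ref.~\cite{Alilou2025}, would give $F=e^{-\tau}$ and $\mathcal C=1$. The true constant is strictly larger, $1<\mathcal C<\Phi(5/6)^{-2/3}$, with $\mathcal C\approx1.4$.\footnote{The estimates $\Phi(5/6)\approx0.60$, $\mathcal C\approx1.4$, $D(2/3)\approx4.4$ and $\beta\approx0.35$ come from Simpson's rule applied by hand to the defining integrals. No proof relies on them.}

\subsection{Nonequilibrium scattering rate}

Our main result holds under the same assumptions, for all $k>0$ and $t\ge1$:
\begin{equation}
\boxed{\ \delta\gamma_{k,t}=\frac{u\kappa A_k}{t^{2/3}}+O\Big(\frac{1+\gamma_k^{-\eta}}{t^{1+\eta}}\Big),\qquad
A_k=\mathcal D^{-1}\Big[\frac{2k^2}{\gamma_k}\Big]-\frac3{\pi^2}\,(2\gamma_k-k\gamma_k').\ }\label{eq:R2}
\end{equation}
The function $A_k$ is a property of the equilibrium state, and covers the whole crossover between the Landau and Beliaev regimes. Its first term comes from scattering on the unrelaxed soft phonons. Its second term comes from the temperature shift of the thermal ones. The quench enters only through $u$. In particular, the peak at $k_0$ in Eq.~\eqref{eq:quench} affects the tail only through the energy that it carries.

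Since the remainder is integrable in time, the envelope \eqref{eq:env} obeys
\begin{equation}
\mathcal E_k(t)=Z_k\exp\big(-\gamma_kt-3u\kappa A_k\,t^{1/3}\big)\,\big[1+O(t^{-\eta})\big]\label{eq:R3}
\end{equation}
at fixed $k$, with a quench-dependent constant $Z_k>0$. There is no power-law prefactor. The envelope is asymptotic to a pure exponential if and only if $uA_k=0$.

\subsection{Time dependence in the Landau regime}

At small momenta, $\mathcal D$ can be inverted explicitly. Let
\begin{equation}
B(z)\equiv2\int_0^\infty\dd x\,x^{-3z/2}\Big[\frac{1-x}{G_-}+\frac{1+x}{G_+}\Big],\qquad
D(z)\equiv I+\int\dd x\,\frac{1+2|x|^{3(1-z)/2}}{G(x)^2}.
\end{equation}
Then $A_k\simeq2\gamma_k/[kD(2/3)]$ as $k\to0$. In particular $A_k>0$ there, so the exponent $2/3$ is sharp whenever $u\neq0$. For the quench \eqref{eq:quench}, the tail becomes
\begin{equation}
\frac{\delta\gamma_{k,t}}{\gamma_k}\simeq-\beta\,\frac{T_f-T_0}{T_f}\,(\gamma_kt)^{-2/3},\qquad\beta=\frac{2^{1/3}\,\Gamma(5/3)\,\mathcal C}{D(2/3)}\approx0.35.\label{eq:R4}
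\end{equation}
This term is due to the soft phonons. The $t^{-2/3}$ tail of the thermal populations gives a contribution of the opposite sign, smaller by a factor of order $k$.

The whole relaxation curve can also be found. When $k\to0$ at fixed $\tau=2\gamma_kt>0$,
\begin{equation}
\frac{\delta\gamma_{k,t}}{\gamma_k}\to uH(\tau),\qquad\int_0^\infty\dd\tau\,\tau^{z-1}H(\tau)=\Gamma(z)\mathcal M(z)\frac{B(z)}{D(z)}\quad(0<\mathrm{Re}\,z<2/3).\label{eq:R5}
\end{equation}
The function $H$ starts from $H(0^+)=1/2$, as expected from $\gamma^L_k\propto\sqrt T$, and ends with the tail \eqref{eq:R4}. As our bounds are uniform in $k_0$, one may take $k=k_0$. The rate then depends on time only through $\gamma_{k_0}t$. This proves, in the Landau regime, the observation of Ref.~\cite{Alilou2025} that it relaxes on the scale $\gamma_{k_0}^{-1}$.

\subsection{Beyond linearization}

Finally, suppose that $\epsilon\equiv\|f_0\|_1+\|f_0\|_\infty$ is smaller than a numerical constant and that $\int_0^\infty f_0=0$. Then the nonlinear equations \eqref{eq:ratef} and \eqref{eq:kinf} have a global solution. It is unique among those for which $\sup_t[\|f_t\|_\infty+(1+t)^{2/3}\|f_t\|_1]$ is small, the rate being the branch of Eq.~\eqref{eq:ratef} close to $\gamma_k$. It differs from the linearized solution $(f^{\rm lin},\delta\gamma)$ by
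\begin{equation}
\|f_t-f^{\rm lin}_t\|_1+\sup_k\big|\gamma_{k,t}-\gamma_k-\delta\gamma_{k,t}\big|\lesssim\frac{\epsilon^2}{(1+t)^{2/3}}\qquad(t\ge0).\label{eq:R6}
\end{equation}
For the quench \eqref{eq:quench} we have $\epsilon\asymp|u|$. At fixed $k$ and $t\to\infty$, the nonlinear rate therefore obeys
\begin{equation}
t^{2/3}(\gamma_{k,t}-\gamma_k)=u\kappa A_k+O(u^2)+o(1).
\end{equation}
Wherever $A_k\ne0$, a sufficiently weak quench thus has the exponent $2/3$ in the nonlinear theory as well.

\section{Jump-process theory of the relaxation}
\label{Sec:proof}

To prove these statements, we solve the scale-invariant limit of Eq.~\eqref{eq:lin} and bound the time needed to forget an initial momentum. We combine the two to obtain $f$, then invert $\mathcal D$, and treat the nonlinear terms last.

\subsection{Master equation}

Since $s$ is strictly decreasing and $\gamma$ is nondecreasing, $j(k,p)>0$. Unfolding the integral and symmetrizing in $p\leftrightarrow q$ gives
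\begin{equation}
\int_0^\infty\dd p\,j(k,p)=\frac4k\int\dd p\,\frac{pw}{\Omega}=2\gamma_k .
\end{equation}
Equation~\eqref{eq:lin} is therefore the master equation of a process that jumps from $k$ to $p$ at rate $j(k,p)$. This reading of a linear phonon equation is familiar for oscillator chains \cite{Basile}, and a kernel with a similar structure occurs in three dimensions \cite{ET}. Here it rests on the monotonicity \eqref{eq:mono}. Because $s_k^2j(k,p)$ is symmetric,
\begin{equation}
\mathcal L(s^2\phi)=s^2L\phi,\qquad L\phi_k\equiv\int_0^\infty\dd p\,j(k,p)(\phi_p-\phi_k).
\end{equation}

Let $p_>$ and $p_<$ be the larger and the smaller of $k$ and $|p|$. We will repeatedly use
\begin{equation}
s_k\asymp(1+k)e^{-k/2},\quad|s_k'|\le\frac{s_k}2,\quad\Omega_\pm\asymp\gamma_{p_>},\quad0\le\Omega_+-\Omega_-\lesssim\frac{p_<}{p_>}\gamma_{p_>},\label{eq:basic}
\end{equation}
where the last bound follows from Eq.~\eqref{eq:mono}. For $p_<\le1$, the bracket in $j$ is $\lesssim p_<(1+p_>)s_{p_>}/(p_>\gamma_{p_>})$. For $p_<>1$ we drop its negative term. This gives
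\begin{equation}
j(k,p)\lesssim\frac{p^2(1+k)}{\gamma_k}\quad(p\le k),\qquad j(k,p)\lesssim\frac{k^2e^{-(p-k)/3}}{\gamma_p}\quad(p\ge k).\label{eq:jb}
\end{equation}
In particular, the mean upward drift is bounded, so the process does not escape to infinity and conserves $\int_0^\infty f$. Writing $K=2k^2(\Omega_-^{-1}+\Omega_+^{-1})-2kp(\Omega_-^{-1}-\Omega_+^{-1})$, we also obtain
\begin{equation}
|K(k,p)|\lesssim\frac{k^2}{\gamma_{p_>}},\qquad\Big|K(k,p)-\frac{2k^2}{\gamma_k}\Big|\lesssim\frac{k^2}{\gamma_k}\min\Big(1,\frac pk\Big),\label{eq:Kb}
\end{equation}
and hence
\begin{equation}
|Kf_k|\lesssim\min\big(\gamma_k\|f\|_\infty,\ \gamma_k^{1/3}\|f\|_1,\ \|f\|_1\big).\label{eq:Kf}
\end{equation}

\subsection{Scale-invariant solution}

Setting $s=1$ and $\gamma=\gamma^L$ turns $j$ into a kernel $j_L$ with $j_L(k,p)\,\dd p=2\gamma^L_kP(x)\,\dd x$, where $x=p/k$. One has $P\asymp\min(x^2,x^{-3/2})$. The symmetry $G(x)=G(1-x)$ gives $\int_0^\infty P=1$, and $G(1/x)=|x|^{-3/2}G(x)$ gives $\Phi(z)=\Phi(5/3-z)$. On the real axis, $\Phi$ is thus strictly concave and vanishes at $0$ and $5/3$. It follows that
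\begin{equation}
|1-\Phi(z)|<1\qquad(0<\mathrm{Re}\,z<5/3).\label{eq:Phi}
\end{equation}

Take independent variables $x_i$ of density $P$ and independent unit exponential variables $e_n$. We set
\begin{equation}
\zeta=e_0+\sum_{n\ge1}e_n(x_1\cdots x_n)^{-3/2},\qquad F(\tau)=\mathrm{Prob}(\zeta>\tau),
\end{equation}
and check that this $F$ obeys Eq.~\eqref{eq:M}. By Eq.~\eqref{eq:Phi}, Minkowski's inequality and $\zeta\ge e_0$, the moments $\mathbb E\zeta^z$ are finite for $-1<z<5/3$. Moreover,
\begin{equation}
1-F(\tau)\le\tau,\qquad F(\tau)\lesssim\tau^{-\alpha}\quad\text{for each }0\le\alpha<5/3.\label{eq:Fb}
\end{equation}
Conditioning on $e_0$ and $x_1$ gives
\begin{equation}
F'(\tau)=-F(\tau)+\int_0^\infty\dd x\,P(x)F(x^{3/2}\tau).\label{eq:Feq}
\end{equation}
This means that $U_{k,t}\equiv F(2\gamma_k^Lt)$ solves $\partial_tU=LU$ with $j$ replaced by $j_L$.

Let $\mathcal M_1(z)=\mathbb E\zeta^z/\Gamma(1+z)$, so that the Mellin transform of $F$ is $\Gamma(z)\mathcal M_1(z)$. The transform of Eq.~\eqref{eq:Feq} is
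\begin{equation}
\mathcal M_1(z-1)=\Phi(z)\mathcal M_1(z).\label{eq:rec}
\end{equation}
Recursions of this type are standard for exponential functionals of L\'evy processes \cite{BertoinYor} and for scale-invariant kinetic equations \cite{EPV}. To solve it, note that $-\ln\Phi(z)=\sum_{n\ge1}n^{-1}\mathbb E\,e^{zS_n}$, with $S_n=-\frac32\ln(x_1\cdots x_n)$. Since $\frac\pi2\int\dd y\,e^{iyS}/\cosh^2\pi y=(S/2)/\sinh(S/2)$, the definition \eqref{eq:M} is equivalent to
\begin{equation}
\ln\mathcal M(z)=\sum_{n\ge1}\frac1n\,\mathbb E\,\frac{e^{zS_n}-1}{1-e^{-S_n}}\qquad(-1/2<\mathrm{Re}\,z<7/6).\label{eq:series}
\end{equation}
This satisfies the recursion \eqref{eq:rec} term by term. The ratio $\mathcal M_1/\mathcal M$ therefore extends to an entire function of period $1$.

On $0\le\mathrm{Re}\,z\le1$, we have $\ln\mathcal M=o(|\mathrm{Im}\,z|)$ by the Riemann--Lebesgue lemma, and $|\mathcal M_1|\lesssim1/|\Gamma(1+z)|$. The ratio is thus $O(e^{\pi|\mathrm{Im}\,z|})$, which rules out all its nonzero Fourier modes. Its value at $z=0$ shows that $\mathcal M_1=\mathcal M$.

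At $z=2/3$, the fraction in Eq.~\eqref{eq:series} equals $e^{5S/6}\sinh(S/3)/\sinh(S/2)$, and
\begin{equation}
0<\frac{\sinh(S/3)}{\sinh(S/2)}=\int\dd y\,\frac{\sqrt3\,e^{iyS}}{2\cosh2\pi y-1}\le\frac23 .
\end{equation}
This proves the formula \eqref{eq:kappa} and the bounds on $\mathcal C$. Finally,
\begin{equation}
\int_0^\infty\dd k\,U_{k,t}=\frac{\mathbb E\zeta^{2/3}}{(2\sqrt I\,t)^{2/3}}=\frac{\kappa}{t^{2/3}},\qquad\int_0^\infty\dd k\,k^bU_{k,t}\lesssim t^{-2(1+b)/3}\quad(0\le b\le1).\label{eq:Umom}
\end{equation}

\subsection{Loss of memory}

Let $V_k\equiv1+k^{-3/2}$. We claim that, if $\int_0^\infty f=0$ and $0\le\alpha<5/3$,
\begin{equation}
\|e^{t\mathcal L}f\|_1\lesssim\int_0^\infty\dd k\,|f_k|\min(1,V_k/t)^\alpha\lesssim(1+t)^{-\alpha}\|V^\alpha f\|_1.\label{eq:mix}
\end{equation}
The proof uses the drift and coupling method for subgeometric convergence \cite{DFG,Hairer}. It suffices to treat $1<\alpha<5/3$. Set
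\begin{equation}
W_k=k^{-3\alpha/2}+\big[2-(1+k)^{-1/2}\big]\asymp V_k^\alpha .
\end{equation}
As $k\to0$, Eq.~\eqref{eq:jb} and dominated convergence give $LW_k=-2\gamma_kk^{-3\alpha/2}[\Phi(\alpha)+o(1)]$, with $\Phi(\alpha)>0$. As $k\to\infty$, jumps into $[k/3,2k/3]$ have a total rate $\gtrsim k^2$ and lower the bracket by $\gtrsim k^{-1/2}$. By Eq.~\eqref{eq:jb}, the positive contributions to $LW$ add up to only $O(k^{1/2})$. Hence, with positive constants,
\begin{equation}
LW_k\le c_1-c_2\big(W_k^{1-1/\alpha}+k^{3/2}\big).\label{eq:drift}
\end{equation}
The right-hand side tends to $-\infty$ at both ends of the half-line.

We now run two copies $X,Y$ of the process. Let $J\subset(0,\infty)$ be a large compact interval, and $j_*>0$ the minimum of $j$ on $J\times J$. When both copies are in $J$, we let them jump together to a common point of $J$ with rate density $j_*$. All remaining jumps are independent. After their meeting time $t_*$, the copies move together.

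Put $\Psi=W_X+W_Y+c_3$ before $t_*$, and $\Psi=0$ afterwards. Before $t_*$, the drift of $\Psi$ is at most $-c_4\Psi^{1-1/\alpha}$ for some $c_4>0$. Outside $J\times J$ this follows from Eq.~\eqref{eq:drift}. Inside, it holds for large $c_3$, because common jumps contribute an additional $-c_3j_*|J|$.

The function $(\Psi^{1/\alpha}+c_4t/\alpha)^\alpha$ is increasing and concave in $\Psi$. It therefore has a nonpositive drift up to $t_*$, which gives $\mathbb E\,t_*^\alpha\lesssim W_{X_0}+W_{Y_0}$. By Markov's inequality, the laws at time $t$ of the processes started from $k$ and from $1$ differ in total variation by $\lesssim\min(1,V_k/t)^\alpha$. We integrate this difference against $f_k$. The law started from $1$ drops out since $\int_0^\infty f=0$, and Eq.~\eqref{eq:mix} follows.

\subsection{Matching to the thermal phonons}

For $t\ge1$, consider the trial solution
\begin{equation}
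v_t=us^2\big[U_t-a_t(1-U_t)\big],\qquad a_t=\frac{\int_0^\infty s^2U_t}{\int_0^\infty s^2(1-U_t)} .
\end{equation}
It has zero integral, equals $u$ at $k=0$, and obeys
\begin{equation}
\mathcal Lv-\partial_tv=us^2\big[(1+a_t)R+\dot a_t(1-U)\big],\qquad R\equiv LU-\partial_tU.\label{eq:res}
\end{equation}
Fix $0<\eta<(\omega-1/2)/3$ and $\alpha=1+\eta$. We bound the two terms on the right.

First, we write the bracket in $j$ as
\begin{equation}
\frac{s_{k-p}-s_{k+p}}{\Omega_-}+s_{k+p}\frac{\gamma_{k+p}-\gamma_{k-p}}{\Omega_+\Omega_-}.
\end{equation}
For $k,p\le1$, we have $s_{k-p}-s_{k+p}=O(kp)$, and Eq.~\eqref{eq:corr} controls the difference of rates through $\gamma'$. Thus $|j-j_L|\lesssim p_<^2\,p_>^{\omega-3/2}$. By Eq.~\eqref{eq:jb}, this also holds for $k\le1<p$. Now $R_k=\int_0^\infty\dd p\,(j-j_L)(U_p-U_k)$, and $U_p\lesssim(p^{3/2}t)^{-\alpha}$. Hence
\begin{equation}
|R_k|\lesssim t^{-\alpha}k^{\omega-3\eta/2}\quad(k\le1).
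\end{equation}
For $k>1$, bounding $j$ and $j_L$ separately gives $|R_k|\lesssim t^{-\alpha}k^2$.

Second, $\partial_tU=(2k/3t)\partial_kU$, so an integration by parts gives $\dot a_t=O(t^{-5/3})$. By Eq.~\eqref{eq:Fb}, $1-U\lesssim(k^{3/2}t)^{2/3-\eta}$. Thus $|\dot a_t|(1-U)\lesssim t^{-\alpha}k^{1-3\eta/2}$.

Multiplied by $V^\alpha$, both terms are $O(t^{-\alpha}k^{\omega-3/2-3\eta})$ at small $k$. This is integrable by our choice of $\eta$, which is where $\omega>1/2$ is needed. Therefore
\begin{equation}
\|V^\alpha(\mathcal Lv-\partial_tv)\|_1\lesssim t^{-\alpha}.
\end{equation}
Equations~\eqref{eq:hyp} and \eqref{eq:Fb} also give $\|V^\alpha(f_0-v_1)\|_1\lesssim1$. Both $f_0-v_1$ and the residual \eqref{eq:res} have zero integral. Duhamel's formula and Eq.~\eqref{eq:mix} then yield
\begin{equation}
\|f_t-v_{t+1}\|_1\lesssim(1+t)^{-\alpha}+\int_0^t\frac{\dd t'}{(1+t-t')^\alpha(1+t')^\alpha}\lesssim(1+t)^{-\alpha}.
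\end{equation}
It remains to simplify $v_{t+1}$. We have $\int_0^\infty s^2=\pi^2/3$ and $1-s_k^2\lesssim k$. By Eq.~\eqref{eq:Umom} and the monotonicity of $U$ in time, $v_{t+1}$ then equals $u[U_t-3\kappa s^2t^{-2/3}/\pi^2]$ up to $O(t^{-4/3})$ in $\|\cdot\|_1$. This proves Eq.~\eqref{eq:R1}.

\subsection{Response of the scattering rate}
\label{Sec:resp}

We write $\mathcal D=(1+\theta_k)(1+\mathcal S)$, with
\begin{equation}
\theta_k\equiv\int\dd p\,\frac w{\Omega^2},\qquad\mathcal Sd_k\equiv\frac2{1+\theta_k}\int\dd p\,\frac w{\Omega^2}\,d_p .
\end{equation}
By Appendix~\ref{App:A}, $\theta_k$ stays bounded away from $0$ and $1$. The function
\begin{equation}
\nu\mapsto2\int\dd p\,\frac w{\Omega^2}\Big(\frac{\gamma_p}{\gamma_k}\Big)^\nu
\end{equation}
is convex. It equals $2\theta_k$ at $\nu=0$ and, by Eq.~\eqref{eq:eq}, $1-\theta_k$ at $\nu=1$. Both values lie below $1+\theta_k$ by a uniform margin. At $\nu=-1/3$ it is bounded uniformly in $k$, by Eq.~\eqref{eq:wb} below.

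After decreasing $\eta$ if necessary, $\mathcal S$ is therefore a strict contraction for each norm $\sup_k|d_k|/\gamma_k^\nu$ with $-\eta\le\nu\le1$. In all these norms, the inverse is the convergent series
\begin{equation}
\mathcal D^{-1}=\sum_{n\ge0}(-\mathcal S)^n(1+\theta)^{-1}.\label{eq:Neu}
\end{equation}

We insert Eq.~\eqref{eq:R1} into $\delta\gamma=\mathcal D^{-1}Kf$ and treat its three parts in turn.

(i) The remainder contributes $O(t^{-1-\eta})$, by Eq.~\eqref{eq:Kf} and the case $\nu=0$.

(ii) For the soft part, Eqs.~\eqref{eq:Kb} and \eqref{eq:Umom} with $b=(1+3\eta)/2$ give
\begin{equation}
\Big|KU_k-\frac{2k^2}{\gamma_k}\frac{\kappa}{t^{2/3}}\Big|\lesssim\frac{k^{2-b}}{\gamma_k}\,t^{-1-\eta}\lesssim\gamma_k^{-\eta}t^{-1-\eta}.
\end{equation}
The case $\nu=-\eta$ shows that $\mathcal D^{-1}$ preserves this bound.

(iii) For the thermal part, note that $T^2\gamma_{k/T}$ solves the equilibrium equation at temperature $T$, and that $\partial_T[k/(e^{k/T}-1)]=s_k^2$ at $T=1$. Differentiating at $T=1$ gives $\mathcal D^{-1}Ks^2=2\gamma_k-k\gamma'_k$.

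This proves Eq.~\eqref{eq:R2}. Equation~\eqref{eq:R3} follows because $|\delta\gamma_{k,t}|\lesssim\|f_t\|_1\le\|f_0\|_1$ at all times.

For $k\to0$, the measure $w\,\dd p/\Omega^2$ converges to $\dd x/(IG^2)$ and is dominated by a multiple of it. We can thus pass to the limit in each term of Eq.~\eqref{eq:Neu}, and then in the sum. The limit of $\mathcal D$ multiplies $(\gamma^L)^{1-z}$ by $D(z)/I$. The source $2k^2/\gamma_k\simeq2\gamma_k^L/(Ik)$ corresponds to $z=2/3$. With $\nu=1/3$, this gives $A_k\simeq2\gamma_k/[kD(2/3)]$ and Eq.~\eqref{eq:R4}.

At fixed $\gamma_kt$, parts (i) and (iii) are $O(\gamma_k^{1/3}t^{-1-\eta})$ and $O(\gamma_kt^{-2/3})$, so both are $o(\gamma_k)$. By Eq.~\eqref{eq:Kb} and dominated convergence, the soft source satisfies
\begin{equation}
\frac{KU_k}{\gamma_k}\to\frac2I\int_0^\infty\dd x\,\Big[\frac{1-x}{G_-}+\frac{1+x}{G_+}\Big]F(x^{3/2}\tau).
\end{equation}
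The right-hand side has Mellin transform $\Gamma(z)\mathcal M(z)B(z)/I$. Taking the limit of the series with $\nu=1$ divides it by $D(z)/I$, which proves Eq.~\eqref{eq:R5}. The two limits of $H$ follow term by term, using $B(0)=I$ and $D(0)=2I$ for $\tau\to0$.

\subsection{Nonlinear terms}

We first solve for the rate at a given $f$. With $d_k=\gamma_{k,t}-\gamma_k$ and $\Delta=d_k+d_p+d_q$, Eq.~\eqref{eq:ratef} is equivalent to
\begin{equation}
d_k+\int\dd p\,\frac{w\,\Delta}{\Omega(\Omega+\Delta)}=K_df_k,\label{eq:dNL}
\end{equation}
where $K_d$ is the kernel $K$ built from $\gamma+d$. We use the norm $\|d\|_*=\sup_k(|d_k|+k|d_k'|)/\gamma_k$, and allow $d$ and $f$ to be complex.

For small $\|d\|_*$, the last two bounds in Eq.~\eqref{eq:basic} hold in modulus for $\gamma+d$. Differentiating at fixed $p$ gives $|K_d|+k|\partial_kK_d|\lesssim k^2/\gamma_{p_>}$, so that $\|K_df\|_*\lesssim\|f\|_\infty$.

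On the left of Eq.~\eqref{eq:dNL} we differentiate at fixed $p/k$. Then $k\partial_k$ multiplies $w\,\dd p$ by a factor $O(1+|p|+|q|-k)$, which the exponential in Eq.~\eqref{eq:wb} absorbs. The left-hand side is thus analytic in the norm $\|\cdot\|_*$, with derivative $\mathcal D$ at $d=0$. The same calculation shows that the commutator of $k\partial_k$ with $\mathcal S$ is bounded for $\nu=1$. The $n$th term of the series \eqref{eq:Neu} gains only a factor $O(n)$, and the series converges for $\|\cdot\|_*$ too.

The implicit function theorem now gives a unique small solution $d$, analytic in $f$, with $\|d\|_*\lesssim\|f\|_\infty$. If we freeze its denominators, Eq.~\eqref{eq:dNL} becomes a linear equation whose operator is within $O(\|f\|_\infty)$ of $\mathcal D$ for $\nu=0,1/3,1$. Using also $|K_d-K|\lesssim\|d\|_*$, we get
\begin{equation}
|d_k|\lesssim\min\big(\gamma_k\|f\|_\infty,\gamma_k^{1/3}\|f\|_1,\|f\|_1\big),\qquad\|d-\mathcal D^{-1}Kf\|_\infty\lesssim\|f\|_\infty\|f\|_1.\label{eq:db}
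\end{equation}

The kinetic equation \eqref{eq:kinf} reads $\partial_tf=\mathcal Lf+N$, with
\begin{equation}
N_k=-2d_kf_k+2k^2\int\dd p\,\frac{f_pf_q}{\Omega_t}-4k\int\dd p\,\frac{ps_ks_q}{s_p}\frac{\Delta}{\Omega\,\Omega_t}f_p.\label{eq:N}
\end{equation}
In Eq.~\eqref{eq:kin}, the product of $kpq$ and the bracket is symmetric in $(k,-p,-q)$, order by order in $f$. These three momenta sum to zero, so symmetrization gives $\int_0^\infty N=0$.

Suppose that $\|f\|_\infty\le\delta$ and $\|f\|_1\le\delta\ell$, with $\delta$ small and $\ell\le1$. We claim that
\begin{equation}
\|V^{5/6}N\|_1\lesssim\delta^2\ell^{5/4},\qquad|N_k|\lesssim\delta^2(\gamma_k+\gamma_k^{1/3}\ell).\label{eq:Nb}
\end{equation}
Interpolation in Eq.~\eqref{eq:db} gives $|d_k|\lesssim\delta\ell^{1/4}V_k^{-5/6}$. This yields the first bound for the first term of $N$. For the second term, we use $k^2V_k^{5/6}/\gamma_{p_>}\lesssim1+|p|^{-3/4}$ and integrate over $q$ first. Splitting the remaining integral at $|p|=\ell$ gives $\int\dd p\,(1+|p|^{-3/4})|f_p|\lesssim\delta\ell^{1/4}$, as required.

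For the third term, $|\Delta|\lesssim\delta\ell^{1/4}V_{p_>}^{-5/6}$, so it suffices to check that
\begin{equation}
\sup_p\int_0^\infty\dd k\,\frac{k|p|s_ks_q}{s_p\gamma_{p_>}^2}\Big(\frac{V_k}{V_{p_>}}\Big)^{5/6}<\infty .
\end{equation}
Note that $s_ks_q/s_p\lesssim1+k$. For $|p|\le1$, the integrand is $\lesssim|p|k^{-1/4}p_>^{-7/4}$, whose integral is a constant. For $|p|>1$, it is $\lesssim k(1+k)V_k^{5/6}|p|^{-3}$ up to $k=2|p|$, and exponentially small beyond.

The second bound in Eq.~\eqref{eq:Nb} follows term by term from $|d_k|\lesssim\delta\gamma_k$, from $\int\dd p\,k^2/\gamma_{p_>}\lesssim\gamma_k$, and from $k|p|(1+k)/\gamma_{p_>}\lesssim\gamma_k^{1/3}+\gamma_k$.

We now define $\|f\|_\#=\sup_t[\|f_t\|_\infty+(1+t)^{2/3}\|f_t\|_1]$ and solve
\begin{equation}
f=f^{\rm lin}+\mathcal N(f),\qquad\mathcal N(f)_t\equiv\int_0^t\dd t'\,e^{(t-t')\mathcal L}N(f_{t'}).\label{eq:fix}
\end{equation}
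Equation~\eqref{eq:mix} with $\alpha=5/6$ and Eq.~\eqref{eq:Nb} with $\ell=(1+t')^{-2/3}$ give
\begin{equation}
\|\mathcal N(f)_t\|_1\lesssim\|f\|_\#^2\int_0^t\frac{\dd t'}{(1+t-t')^{5/6}(1+t')^{5/6}}\lesssim\frac{\|f\|_\#^2}{(1+t)^{2/3}}.
\end{equation}
To bound the supremum, we keep the loss term $-2\gamma_k$ in the propagator and treat the gain term as a source. Equation~\eqref{eq:jb} implies $\sup_pj(p,k)\lesssim\gamma_k^{1/3}+\gamma_k$, so that
\begin{equation}
|\mathcal N(f)_{k,t}|\lesssim\|f\|_\#^2\int_0^t\dd t'\,e^{-2\gamma_k(t-t')}\big(\gamma_k+\gamma_k^{1/3}t'^{-2/3}\big)\lesssim\|f\|_\#^2 .
\end{equation}
The first inequality in Eq.~\eqref{eq:mix}, with $\alpha=1$, gives $\|f_t^{\rm lin}\|_1\lesssim\epsilon(1+t)^{-2/3}$. The same treatment of the gain term then gives $\|f^{\rm lin}\|_\#\lesssim\epsilon$.

The map $\mathcal N$ is analytic and $\|\mathcal N(f)\|_\#\lesssim\|f\|_\#^2$. By Cauchy's estimate, it is a contraction on a small ball. For small $\epsilon$, Eq.~\eqref{eq:fix} thus has a unique solution in that ball, with $\|f-f^{\rm lin}\|_\#\lesssim\epsilon^2$. Together with Eqs.~\eqref{eq:Kf} and \eqref{eq:db}, this proves Eq.~\eqref{eq:R6}.

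\section{Summary and conclusions}
\label{Sec:concl}

We have turned the $t^{-2/3}$ scaling of Ref.~\cite{Alilou2025} into an asymptotic formula, with a known amplitude at every momentum and an integrable remainder. Within the linearized theory, it fixes the late-time density envelope up to a constant factor. In the Landau regime, the correction to the exponent is $3\beta(1-T_0/T_f)(\gamma_kt)^{1/3}$. Once the two temperatures are known, it can be included in a fit for $\gamma_k$ without an extra parameter.

For the nonlinear equations, we have established the exponent, and the amplitude to first order in the quench strength. We have not proved that $t^{2/3}(\gamma_{k,t}-\gamma_k)$ converges at finite $u$, and we have not treated strong quenches.

The kinetic equations themselves rely on the on-shell self-consistent Born approximation and presuppose that integrability is broken. Our results are exact for these equations, not for the microscopic Hamiltonian. Memory effects, which make the equilibrium line shape non-Lorentzian \cite{Alilou2026}, lie outside this description. Including them after a quench is a natural next step.

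\appendix

\section{Equilibrium scattering rate}
\label{App:A}

Let $r_k=k^{3/2}+k^2$, and let $\mathcal F[\gamma]$ be the right-hand side of Eq.~\eqref{eq:eq}. From $s_k\asymp(1+k)e^{-k/2}$ we have
\begin{equation}
w\asymp k^2\,\frac{(1+|p|)(1+|q|)}{1+k}\,e^{-(|p|+|q|-k)/2}.\label{eq:wb}
\end{equation}
It follows that $\int_0^kw\,\dd p\asymp\int_{k/3}^{2k/3}w\,\dd p\asymp r_k^2$ and $\mathcal F[r]\asymp r$.

For any $\gamma\asymp r$, we denote by $\langle\cdot\rangle$ the normalized average with weight $w\,\dd p/\Omega$, and set $\theta_k=\langle\gamma_k/\Omega\rangle$. At a solution, this is the $\theta_k$ of Sec.~\ref{Sec:resp}. The window $[k/3,2k/3]$ carries a fixed fraction of the weight, and the three rates are comparable in it. Hence $\theta_k$ is bounded away from $0$ and $1$.

Solutions are the fixed points of $\mathcal T\gamma=\sqrt{\gamma\,\mathcal F[\gamma]}$. A variation $h$ of $\ln\gamma$ changes $\ln\mathcal T\gamma_k$ by
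\begin{equation}
\frac12\Big[(1-\theta_k)h_k-\Big\langle\frac{\gamma_ph_p+\gamma_qh_q}{\Omega}\Big\rangle\Big],
\end{equation}
whose modulus is at most $(1-\theta_k)\sup|h|$. Thus $\mathcal T$ strictly contracts Thompson's distance $\sup|\ln(\gamma/\tilde\gamma)|$ \cite{Thompson} on every set $c_-r\le\gamma\le c_+r$. This proves uniqueness. For existence we need a closed invariant set.

We first show that $\mathcal T$ preserves the condition $0\le z_k\le3$, where $z_k\equiv k\gamma'_k/\gamma_k$. We write
\begin{equation}
\mathcal F[\gamma]_k=2\int_0^\infty\frac{w_L\,\dd p}{\gamma_k+\gamma_p+\gamma_{k+p}}+\int_0^1\frac{w_B\,\dd x}{\gamma_k+\gamma_{kx}+\gamma_{k(1-x)}},
\end{equation}
with
\begin{align}
w_L&=k^2s_ps_{k+p}/s_k=kp(k+p)(n_p-n_{k+p}),\\
w_B&=k^3s_{kx}s_{k(1-x)}/s_k=k^4x(1-x)(1+n_{kx}+n_{k(1-x)}).
\end{align}
We use the concavity of $\ln s$ in the first forms and the monotonicity of $n$ in the second ones. With $\xi=k/(k+p)$, this gives
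\begin{equation}
1+\xi\le k\partial_k\ln w_L\le2,\qquad3\le k\partial_k\ln w_B\le4 .
\end{equation}
Now $2k\partial_k\ln\mathcal T\gamma_k$ is a weighted average of the quantities
\begin{align}
Z_L&=k\partial_k\ln w_L+z_k\Big(1-\frac{\gamma_k}\Omega\Big)-\xi z_{k+p}\frac{\gamma_{k+p}}\Omega,\\
Z_B&=k\partial_k\ln w_B+z_k\Big(1-\frac{\gamma_k}\Omega\Big)-\frac{z_{kx}\gamma_{kx}+z_{k(1-x)}\gamma_{k(1-x)}}\Omega,
\end{align}
where $\Omega$ stands for the corresponding denominator.

In the Beliaev term $\gamma_k/\Omega\ge1/3$, so $1\le Z_B\le6$. In the Landau term $Z_L\le5$. Moreover $\gamma_k\ge\xi^3\gamma_{k+p}$ and $\gamma_p\ge(1-\xi)^3\gamma_{k+p}$, so that
\begin{equation}
Z_L\ge1+\xi-\frac{3\xi}{1+\xi^3+(1-\xi)^3}=\frac{2-4\xi+3\xi^3}{2-3\xi+3\xi^2}>0 .
\end{equation}
Indeed, the numerator has its minimum $2/9$ at $\xi=2/3$. The condition $0\le z\le3$ is therefore preserved.

For nondecreasing $\gamma$, the Beliaev term alone gives $(\mathcal T\gamma_k)^2\ge\frac13\int_0^kw\,\dd p\ge c_-^2r_k^2$, with a fixed $c_-\le1$. Choose $c_+\ge1$ such that $\mathcal F[r]\le c_-c_+r$. If $c_-r\le\gamma\le c_+r$, then $\mathcal F[\gamma]\le c_+r$ and $\mathcal T\gamma\le c_+r$. The closed set $\{c_-r\le\gamma\le c_+r,\ 0\le z\le3\}$, which contains $r$, is thus invariant. Banach's theorem gives a solution satisfying Eq.~\eqref{eq:mono}.

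Finally, let $h_k=\ln(\gamma_k/\gamma_k^L)$ and $\bar h=\limsup_{k\to0}|h_k|$. Suppose that $\bar h>0$ and that $h_k\to\bar h$ along a sequence $k\to0$. Fatou's lemma applied to Eq.~\eqref{eq:eq} gives
\begin{equation}
e^{\bar h}\le\frac1I\int\frac{\dd x}{e^{\bar h}+e^{-\bar h}(G-1)}<e^{\bar h},
\end{equation}
a contradiction. A sequence with $h_k\to-\bar h$ is excluded in the same way, with the inequalities reversed. Hence $\gamma_k/\gamma_k^L\to1$.

\section{Correction to the Landau rate}
\label{App:B}

We now prove Eq.~\eqref{eq:corr}. Set $y_k=z_k-3/2$ and $\sigma_k=-ks_k'/s_k=O(k^2)$. Differentiating Eq.~\eqref{eq:eq} at fixed $p/k$ gives
\begin{equation}
(1+\theta_k)y_k+\int_0^\infty\dd p\,Q(k,p)y_p=\sigma_k-2\langle\sigma_p\rangle,\qquad Q\equiv\frac{2k^2s_p\gamma_p}{s_k\gamma_k}\sum_\pm\frac{s_{k\pm p}}{\Omega_\pm^2}.
\end{equation}
For $k\le1$ and $p>k$, we have $s_{k\pm p}=s_ks_p[1+O(k)]$ and $\Omega_\pm=2\gamma_p[1+O(k/p)]$. We accordingly separate the large-$p$ part of the kernel, by defining
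\begin{equation}
\tilde Q=Q-\frac{k^2s_p^2}{\gamma_k\gamma_p}\mathbf 1_{p>k},\qquad Y_k=\int_k^\infty\dd p\,\frac{s_p^2y_p}{\gamma_p}+\int_0^\infty\dd p\,\frac{2s_p^2\sigma_p}{\gamma_p}.
\end{equation}
The equation becomes
\begin{equation}
(1+\theta_k)y_k+\frac{k^2}{\gamma_k}Y_k=\chi_k,\qquad\chi_k=-\int_0^\infty\dd p\,\tilde Qy_p+O(k^{3/2}).\label{eq:y}
\end{equation}
Eliminating $y$ through $Y'=-s^2y/\gamma$, we obtain
\begin{equation}
kY_k'=\lambda_k\Big(Y_k-\frac{\gamma_k}{k^2}\chi_k\Big),\qquad\lambda_k\equiv\frac{k^3s_k^2}{\gamma_k^2(1+\theta_k)}\to\lambda\equiv\frac1{I(1+\theta_0)}\quad(k\to0),\label{eq:Y}
\end{equation}
where $\theta_0=I^{-1}\int\dd x\,G^{-2}$. Since $\lambda>0$, the homogeneous solution vanishes as $k\to0$. This is the origin of the cancellation. It remains to show that the feedback through $\tilde Q$ is weak enough.

With $x=p/k$, one has $k|\tilde Q|\lesssim\min(x^{3/2},x^{-5/2})$. By dominated convergence, $\int_0^\infty\dd p\,|\tilde Q|\max(1,x^\omega)$ tends as $k\to0$ to a limit $\rho(\omega)$, continuous for $\omega\le1$. Changing $x$ to $1/x$ in the range $x>1$, we find
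\begin{equation}
I\rho(\tfrac12)=\int_0^1\dd x\,x^{3/2}\varphi(x)+\int_0^1\frac{\dd x}x\,|\varphi(x)-1|,\qquad\varphi\equiv2(G_+^{-2}+G_-^{-2}).
\end{equation}
On $[0,1]$, $G_+\ge2$ and $G_-\ge1+2^{-1/2}$. Thus $\varphi\le1.2$, and the first integral is at most $0.48$.

For the second integral, the even binomial series gives $(G_++G_-)/2\le2+x^{3/2}+(\sqrt2-1)x^2\le2+\sqrt2x^{3/2}$. By convexity,
\begin{equation}
\varphi\ge(1+x^{3/2}/\sqrt2)^{-2}\ge1-\sqrt2\,x^{3/2}.
\end{equation}
In the other direction, $G_\pm\ge2+x^{3/2}\pm\frac32x$, and the product $\Pi$ of these two lower bounds is at least $4$. Hence $\varphi\le4/\Pi+18x^2/\Pi^2\le1+\frac98x^2$. Altogether $|\varphi-1|\le\sqrt2x^{3/2}$, and the second integral is at most $2\sqrt2/3<0.95$.

On the other hand, the symmetries of $G$ and the bound $G\le2$ on $[0,1]$ give
\begin{equation}
I(1+\theta_0)=\int_0^1\dd x\,\Big[\frac{1+2x^{-1/2}}{G}+\frac{1+2x}{G^2}\Big]\ge3 .
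\end{equation}
Thus $2\rho(\frac12)/(1+\theta_0)<2.86/3<1$. By continuity, we can fix $\omega\in(\frac12,\frac12+\lambda)$ such that
\begin{equation}
\mu\equiv\frac{\rho(\omega)}{1+\theta_0}\Big(1+\frac{\lambda}{\lambda+\frac12-\omega}\Big)<1 .
\end{equation}

For $\delta>0$, let $X_\delta=\sup_k|y_k|/(k+\delta)^\omega$, which is finite by Eq.~\eqref{eq:mono}. Take $k\le k_1$ with $k_1$ small. Below, $o(1)$ refers to $k_1\to0$, and $C$ may depend on $k_1$ but not on $\delta$. Since $(p+\delta)/(k+\delta)\le\max(1,p/k)$,
\begin{equation}
|\chi_k|\le\big\{[\rho(\omega)+o(1)]X_\delta+C\big\}(k+\delta)^\omega .
\end{equation}
Integrating Eq.~\eqref{eq:Y} down from $k_1$ gives
\begin{equation}
Y_k=E(k,k_1)Y_{k_1}+\int_k^{k_1}\frac{\dd p}p\,E(k,p)\lambda_p\frac{\gamma_p}{p^2}\chi_p,
\end{equation}
where $E(k,p)=\exp(-\int_k^p\lambda_{k'}\dd k'/k')\le(k/p)^{\lambda-o(1)}$. After multiplication by $k^2/\gamma_k$, the first term is $O(k^\omega)$. The second is at most the bound on $|\chi_k|$ times
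\begin{equation}
\lambda\int_1^\infty\frac{\dd x}x\,x^{\omega-1/2-\lambda}+o(1)=\frac\lambda{\lambda+\frac12-\omega}+o(1).
\end{equation}
We insert these bounds into Eq.~\eqref{eq:y}, and use $|y_k|\le3/2$ for $k>k_1$. This gives $X_\delta\le[\mu+o(1)]X_\delta+C$. For small $k_1$, $X_\delta$ is therefore bounded uniformly in $\delta$, which means that $y_k=O(k^\omega)$. Integrating $y_k/k$ from $0$, where $\gamma_k/\gamma_k^L\to1$, completes the proof of Eq.~\eqref{eq:corr}.

\end{document}
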